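\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{cor}[prop]{Corollary}
\def\cR{\mathcal{R}}
\def\fC{\mathbb{C}}

\begin{document}

\title{Limit Cycles and Chaos in the Renormalization of Unidirectionally Coupled Quadratic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Feigenbaum--Coullet--Tresser universality fails, for certain stationary combinatorics, in the family of polynomial maps
\begin{equation}\label{family}
f_{a,b,c}(x,y)=(a+x^2,\ b+y^2+cx^2),
\end{equation}
although {\it a-priori} bounds hold. For every $m\ge1$ there is a combinatorial type whose renormalization operator has a hyperbolic cycle of least period $m$. This cycle attracts infinitely renormalizable maps (\ref{family}) for a whole interval of couplings $c$. For the standard $p$-tupling type, with any large $p$, the operator has a horseshoe, and every itinerary of the horseshoe occurs in the family (\ref{family}).

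The proof reduces renormalization to the unimodal map $u\mapsto A(e^{-u}-e^{-2u})$ acting on the rescaled coupling. The case $m=1$ gives bicritical renormalization fixed points with exactly two unstable directions.
\end{abstract}

\section{Introduction}

The universality discovered by Feigenbaum \cite{Fei} and by Coullet and Tresser \cite{TC} asserts that the renormalizations of an infinitely renormalizable map of a fixed combinatorial type converge to a fixed point. As a result, the attractor is asymptotically self-similar, with a scaling ratio that depends only on the type. For analytic unimodal maps with a quadratic critical point this is a theorem \cite{Sul}, \cite{McM}, \cite{Lyu}. Convergence to a fixed point persists for strongly dissipative maps in higher dimension \cite{CEK}, \cite{CLM}, including H\'enon-like maps of any stationary type \cite{Haz}.

That a renormalization transformation might have more complicated asymptotics than a fixed point was pointed out by Wilson \cite{Wil}, and chaotic trajectories were found in frustrated hierarchical spin models \cite{MBK}. In dynamics, renormalization horseshoes usually arise because the combinatorics changes from step to step. The question we address is what can happen to analytic maps when the combinatorics is {\it fixed} and the renormalizations stay bounded.

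The closest earlier results are the following. Period doubling renormalization is chaotic on unimodal maps of class $C^{1+{\rm Lip}}$ \cite{CMMT}, which is an effect of low smoothness. Renormalizations of Lorenz maps of a stationary type may degenerate \cite{MW}. The doubling operator for non-invertible planar maps has a cycle of period two, found numerically by Kuznetsov and Sataev and recently established in \cite{RPB}.

We study the simplest two-dimensional extension of the quadratic family, in which one quadratic map drives another. The situation where both maps are at the accumulation of their cascades is called {\it bicritical}. For period doubling, A.~Kuznetsov, S.~Kuznetsov and Sataev \cite{KKS} (see also \cite{Kim}) found numerically that it is governed by a fixed point which is not a product and has two unstable directions. We know of no proof of existence of such a fixed point for any combinatorics.

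We show that bicritical fixed points of this kind exist for infinitely many types. For other types the same role is played by cycles of arbitrary period, and for yet others the operator has positive topological entropy. Thus bounded renormalizations of a polynomial map of the plane, with stationary combinatorics, need not be even asymptotically periodic. All our types have large period, and the doubling case of \cite{KKS} is not covered.

The proof uses several classical ideas. The use of inverse branches and of the Schauder--Tikhonov theorem to bypass the unstable directions goes back to Epstein \cite{Eps}. One-dimensional $p$-tupling for large $p$ was analyzed near the Chebyshev polynomial by Eckmann, Epstein and Wittwer \cite{EEW}. We find the critical orbit by Thurston's pull-back iteration \cite{DH}, and we obtain hyperbolicity from a cross form in the manner of Shilnikov \cite{Shi}. The new ingredient is the computation of the renormalized coupling. It is a sum of $p$ contributions, each of which depends exponentially on the old coupling, and these two effects together produce a folding. No step requires a computer.

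\section{Notation. Even skew products}

Let $\mathcal W$ be the Banach space of pairs $w=(g,h)$, where $g(X)$ and $h(X,Y)$ are bounded and holomorphic for $|X|,|Y|<16$ and vanish at the origin together with their first derivatives. The norm is $\|w\|=\max(\sup|g|,\sup|h|)$. We consider maps
\begin{equation}\label{class}
f(x,y)=\left(a+x^2+g(x^2),\ b+y^2+cx^2+h(x^2,y^2)\right),\qquad |x|,|y|<4 .
\end{equation}
Such a map is {\it real} if it takes real values at real points. Given a period $p$, we put $u=pc$ and identify $f$ with $(a,b,u,w)\in\fC^3\times\mathcal W$. The critical orbit is denoted by $(x_j,y_j)=f^j(0,0)$.

If $f^p$ is defined near the origin, it has the form $(G(x^2),F(x^2,y^2))$. Suppose that $P=G'(0)$ and $Q=\partial_YF(0,0)$ are nonzero, and set
$$\lambda=1/P,\qquad \mu=1/Q,\qquad \Lambda(x,y)=(\lambda x,\mu y),\qquad \cR f=\Lambda^{-1}\circ f^p\circ\Lambda .$$
Whenever $\cR f$ is defined and bounded for $|x|,|y|<4$, it is again of the form (\ref{class}).

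For a real map with $a,b<0$, let $B(f)=[a,-a]\times[b,-b]$.

\begin{defn}\label{type}
A real map $f$ is renormalizable of type $(p,k)$ if $\cR f$ is defined and the following holds.
\begin{itemize}
\item[i)] $f$ maps $B(f)$ into itself, and $\cR f$ maps $B(\cR f)$ into itself.
\item[ii)] The sets $f^j(\Lambda B(\cR f))$, $0\le j<p$, are pairwise disjoint subsets of $B(f)$.
\item[iii)] On these sets, for $j=1,\dots,p-1$, the coordinates have the signs
$$x:\ -+\cdots+,\qquad y:\ -+\cdots+\underbrace{-\cdots-}_{k}.$$
\end{itemize}
It is infinitely renormalizable of type $(p,k)$ if every $\cR^nf$, $n\ge0$, is renormalizable of this type.
\end{defn}

For $k=0$ both coordinates follow the standard $p$-tupling itinerary of \cite{EEW}. To each type we attach the numbers
\begin{equation}\label{constants}
\rho={3(-1)^k\over 2^{k+2}-(-1)^k},\qquad A_{p,k}=p\rho^2 .
\end{equation}
We only consider types with $A_{p,k}\ge1$. For these
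\begin{equation}\label{sizes}
p^{-1/2}\le|\rho|\le2^{-k},\qquad 4^k\le p .
\end{equation}
Notice that $A_{p,0}=p$. Also, every $A\ge1$ is a limit of numbers $A_{p,k}$ with $p\to\infty$: take $p=\lceil A/\rho^2\rceil$ and let $k\to\infty$.

The {\it scaling ratios} of an infinitely renormalizable map, and their normalized logarithms, are
$$\sigma_n=\left|{y_{p^{n+1}}\over y_{p^n}}\right|,\qquad \tau_n=\log\left({4^p|\rho|\over2\pi}\,\sigma_n\right).$$
Asymptotic self-similarity would require $\sigma_n$ to converge. Finally, set
$$\Phi_A(u)=A(e^{-u}-e^{-2u}),\qquad L=\log p .$$
On $[0,\infty)$ the map $\Phi_A$ is unimodal, with $\Phi_A'(0)=A$, critical point $\log2$ and critical value $A/4$.

An invariant set of $\cR$ is {\it hyperbolic with $d$ unstable directions} if $\cR$ is holomorphic near it and $\fC^3\times\mathcal W$ splits along its orbits into a uniformly contracted invariant subspace and a uniformly expanded invariant subspace of dimension $d$. Thus stability always refers to perturbations within the class (\ref{class}).

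Constants in $O(\cdot)$ are absolute, and $o(1)$ tends to zero as $p\to\infty$ uniformly in all other variables. For a ball $V$, we write $tV$ for the concentric closed ball whose radius is multiplied by $t$.

\section{Summary of main results}

Our first result says that successive scaling ratios are related by $\Phi_A$.

\begin{mainthm}\label{T1}
Let $A>1$ and $\delta>0$, and let $J\subset(0,\infty)$ be a compact interval that $\Phi_A$ maps into its interior. Suppose that $p$ is sufficiently large and $A_{p,k}$ is sufficiently close to $A$. Then for every $c$ with $pc\in J$ there are real $a,b$ such that $f_{a,b,c}$ is infinitely renormalizable of type $(p,k)$, and
$$|\tau_0-pc|<\delta,\qquad |\tau_{n+1}-\Phi_A(\tau_n)|<\delta\quad\hbox{for all }n\ge0 .$$
\end{mainthm}

One can take $J=[\alpha,\beta]$ with any $\beta>A/4$ and any sufficiently small $\alpha>0$. The next two theorems describe exact orbits of $\cR$.

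\begin{mainthm}\label{T2}
For every $m\ge1$ there are infinitely many types $(p,k)$ for which there is a real map $f_*$, infinitely renormalizable of type $(p,k)$, with the following properties.
\begin{itemize}
\item[i)] $f_*$ has least period $m$ under $\cR$, and all maps in its cycle have coupling $c>0$.
\item[ii)] The cycle is hyperbolic with two unstable directions.
\item[iii)] There are an open interval $I\subset(0,\infty)$ and a real-analytic map $(a,b)=\Gamma(u,w)$, defined for $u\in I$ and real $w$ with $\|w\|<2^{-p-2}$, such that $f=(\Gamma(u,w),u,w)$ is infinitely renormalizable of type $(p,k)$ and
$$\|\cR^nf-\cR^nf_*\|\le{\rm const}\cdot3^{-n}.$$
\item[iv)] The scaling ratios of all these maps $f$ are asymptotic to one and the same sequence of least period $m$.
\end{itemize}
\end{mainthm}

Taking $w=0$ in iii) gives polynomials (\ref{family}) for every $c$ with $pc\in I$.

Call a sequence of symbols $0,1,2$ {\it admissible} if it only uses the transitions
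\begin{equation}\label{graph}
1\to1,\qquad1\to2,\qquad2\to0,\qquad0\to1 .
\end{equation}
These are the free concatenations of the blocks $1$ and $120$, so the shift on admissible sequences has positive entropy.

\begin{mainthm}\label{T3}
For every sufficiently large $p$ the following holds.
\begin{itemize}
\item[i)] There is a compact $\cR$-invariant set of real maps, all infinitely renormalizable of type $(p,0)$, on which $\cR$ is topologically conjugate to the shift on two-sided admissible sequences. This set is hyperbolic with three unstable directions.
\item[ii)] There is a real number $a_*$ such that for every admissible sequence $(i_n)_{n\ge0}$ there are real $b,c$ for which $f_{a_*,b,c}$ is infinitely renormalizable of type $(p,0)$ and
$$\left|{\tau_n\over\log p}-i_n\right|<{1\over20}\qquad\hbox{for all }n\ge0 .$$
\end{itemize}
\end{mainthm}

All maps in these theorems satisfy {\it a-priori} bounds. Their renormalizations have $|a+2|,|b+2|\le1/4$, $0<u<4L$ and $\|w\|\le2^{-p-2}$, and their scaling ratios are bounded away from $0$ and $1$. The closure of the critical orbit is always a Cantor set on which the map acts as the $p$-adic odometer (Lemma \ref{geometry}). The geometry of this set, however, is not determined by the combinatorics.

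\begin{cor}\label{nonrigid}
If two sequences in Theorem \ref{T3} ii) differ at infinitely many places, then the natural conjugacy between the two critical orbits does not extend to a $C^1$ diffeomorphism near the origin. In particular, a single type contains uncountably many polynomials (\ref{family}) that are pairwise inequivalent in this sense.
\end{cor}

\section{Inverse branches. The operator in cross form}

The operator $\cR$ is strongly expanding in $a$ and $b$. We therefore prescribe their values {\it after} renormalization, and recover the original values by pulling back. Put
$$D=\{z\in\fC:|z+2|<1\},\qquad \Omega=\{u\in\fC:|u|<4L,\ \Re u>-1\},$$
$$W=\{w\in\mathcal W:\|w\|<2^{-p}\}.$$

We will compare the critical orbit with two orbits of $x\mapsto x^2-2$. Let $\phi_m=\pi2^{-m-1}$ and
$$\theta_0={\pi\over2},\qquad\theta_m=\pi-{\theta_{m-1}\over2}\quad(1\le m\le k),\qquad\theta_m={\theta_{m-1}\over2}\quad(m>k).$$
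Then $\theta_m={2\pi\over3}-{\pi\over6}(-{1\over2})^m$ for $m\le k$. Consequently
\begin{equation}\label{angles}
{5\pi\over8}\le\theta_m\le{3\pi\over4}\quad(1\le m\le k),\qquad \theta_m={\phi_m\over|\rho|}\quad(m\ge k).
\end{equation}
Define
$$\hat x_1=-2\cos\phi_{p-1},\qquad\hat y_1=-2\cos\theta_{p-1},$$
$$\hat x_j=2\cos\phi_{p-j},\qquad\hat y_j=2\cos\theta_{p-j}\qquad(2\le j\le p).$$
Both sequences are orbits of $x^2-2$. They start at $-2+O(p4^{-p})$, have the signs of Definition \ref{type}, and end at $0$. For $j<p$,
\begin{equation}\label{away}
|\hat x_j|\ge\sqrt2,\qquad|\hat y_j|\ge2\cos(3\pi/8)>0.765 .
\end{equation}
With $c=u/p$, let
$$\kappa={1+\sqrt{1-4c}\over2}=1-c+O(|c|^2),\qquad\hbox{so that}\quad\kappa^2+c=\kappa .$$

All three theorems rest on the following statement.

\begin{prop}\label{central}
Let $p$ be sufficiently large and $A_{p,k}\ge1$. There is a holomorphic map
$$\Xi:\ (\tilde a,\tilde b,u,w)\mapsto(a,b,\tilde u,\tilde w),$$
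defined on $D\times D\times\Omega\times W$ and real for real arguments, such that $\cR$ is holomorphic near $f=(a,b,u,w)$ and $\cR f=(\tilde a,\tilde b,\tilde u,\tilde w)$. Furthermore:
\begin{itemize}
\item[i)] $a=-2+o(1)$, $b=-2+o(1)$, and the critical orbit of $f$ satisfies
$$\max_{1\le j\le p}|x_j-\hat x_j|=O(2^{-p}),\qquad\sum_{j=1}^p|y_j-\kappa\hat y_j|=O(k|c|+p^{-10});$$
\item[ii)] $\lambda=-2\pi4^{-p}(1+o(1))$, $\ \lambda/\mu=\rho e^{-u}(1+o(1))$, and
\begin{equation}\label{reduced}
\tilde u=\Phi_{A_{p,k}}(u)+O\left(A_{p,k}\,p^{-1/2}|ue^{-u}|+p^{-5}\right);
\end{equation}
\item[iii)] $\tilde w\in{1\over4}W$, and for $0\le j<p$ the map $f^j\circ\Lambda$ differs from the constant $(x_j,y_j)$ by $o(1)$ on $|x|,|y|<4$.
\end{itemize}
\end{prop}

In the proof, $g$, $h$ and their derivatives are evaluated only where $|X|,|Y|\le5$. There they are $O(2^{-p})$ by the Cauchy estimates.

\subsection{Construction of $\Xi$ and proof of part i)}

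Regard $z=(x_j,y_j)_{j=1}^p$ as an unknown, and use the norm
$$\|z\|=\max_j{\max(|x_j|,|y_j|)\over\omega_j},\qquad\omega_1=1,\quad\omega_2=2,\quad\omega_j=4\quad(j\ge3).$$
Let $\mathcal B$ be the closed ball of radius $10^{-3}$ about $\hat z=(\hat x_j,\hat y_j)_{j=1}^p$. On $\mathcal B$ set
\begin{equation}\label{PQ}
P(z)=\prod_{j=1}^{p-1}2x_j\left(1+g'(x_j^2)\right),\qquad Q(z)=\prod_{j=1}^{p-1}2y_j\left(1+\partial_Yh(x_j^2,y_j^2)\right).
\end{equation}
Define $\Theta(z)=(x_j^*,y_j^*)_{j=1}^p$ by $x_p^*=\tilde a/P(z)$, $y_p^*=\tilde b/Q(z)$ and, for $j<p$,
$$x_j^*=\sqrt{x_{j+1}-x_1-g(x_j^2)},\qquad y_j^*=\sqrt{y_{j+1}-y_1-cx_j^2-h(x_j^2,y_j^2)} .$$
The radicands lie within $0.006$ of $\hat x_j^2$ and $\hat y_j^2$, and we take the roots close to $\hat x_j$ and $\hat y_j$. By (\ref{away}), these roots have modulus at least $0.76$. For $j=1,2$ they have modulus at least $1.99$. Up to $o(1)$, the weighted norms of the rows of $D\Theta$ with $j=1$, $j=2$ and $3\le j<p$ are therefore at most
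$${2+1\over2\cdot1.99},\qquad{4+1\over2\cdot1.99\cdot2},\qquad{4+1\over2\cdot0.76\cdot4},$$
respectively. All three numbers are below $0.83$.

For $j<p$ we have $|x_j|\ge1.4$ and $|y_j|\ge0.76$, and $|y_j|\ge1.4$ for all but at most $k+1=O(L)$ indices. Hence $|P|,|Q|\ge2.5^p$. The logarithmic derivatives of $P$ and $Q$ have norm $O(p)$, so the rows with $j=p$ are $o(1)$.

Thus $\Theta$ is $0.9$-Lipschitz on $\mathcal B$, and it moves $\hat z$ by $O(|c|+2^{-p})=o(1)$. It has a unique fixed point $z\in\mathcal B$, and $\|z-\hat z\|=o(1)$. As a uniform limit of the iterates of $\hat z$, this point is holomorphic in the parameters, and real when they are real. The $x$-components form a closed system, which involves only $\tilde a$ and $g$ and whose center is moved by $O(2^{-p})$. This gives the estimate on $x_j$.

Put $a=x_1$ and $b=y_1$. Then $z$ is the critical orbit of $f=(a,b,u,w)$. By the chain rule, the products (\ref{PQ}) are the numbers $P,Q$ in the definition of $\cR$. Hence $\cR f(0,0)=(Px_p,Qy_p)=(\tilde a,\tilde b)$. We let $\tilde u,\tilde w$ be the remaining coordinates of $\cR f$; its domain is checked in Subsection \ref{nonlinear}.

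It remains to estimate $d_j=y_j-\kappa\hat y_j$. Since $\kappa=\kappa^2+c$,
$$\kappa\hat y_{j+1}=\kappa\hat y_1+\kappa^2\hat y_j^2+c\hat y_j^2+O(p4^{-p}).$$
Subtracting this from the equation for $y_{j+1}$, we get
\begin{equation}\label{dj}
(y_j+\kappa\hat y_j)\,d_j=d_{j+1}-d_1-e_j,\qquad e_j=c(\hat x_j^2-\hat y_j^2)+O(2^{-p}).
\end{equation}
The difference $\hat x_j^2-\hat y_j^2$ vanishes if $k=0$, and in general is $O(\min(1,4^{k+j-p}))$. So $\sum|e_j|=O(k|c|+p2^{-p})$.

For $j\le p/2$ we have $e_j=O(p2^{-p})$ and $|y_j+\kappa\hat y_j|\ge3$. Iterating (\ref{dj}) over this range gives $|d_1|\le{1\over2}|d_1|+O(3^{-p/2})$, so $d_1=O(3^{-p/2})$. For all $j<p$ we have $|y_j+\kappa\hat y_j|\ge3/2$, and summing (\ref{dj}) yields
$${1\over2}\sum_{j<p}|d_j|\le|d_p|+p|d_1|+\sum_{j<p}|e_j| .$$
Since $d_p=y_p=O(2.5^{-p})$, part i) follows. \qed

\subsection{Proof of part ii)}

Write $f^j=(G_j(x^2),F_j(x^2,y^2))$ and $t_j=\partial_XF_j(0,0)/G_j'(0)$. The chain rule gives $t_1=c$ and $t_{j+1}=q_jt_j+c_j$ for $1\le j<p$, where
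$$q_j={y_j\,(1+\partial_Yh(x_j^2,y_j^2))\over x_j\,(1+g'(x_j^2))},\qquad c_j={c+\partial_Xh(x_j^2,y_j^2)\over1+g'(x_j^2)}=c+O(2^{-p}).$$
Let $c_0=c$, $r_0=1$ and $r_m=q_{p-1}\cdots q_{p-m}$. Then $\lambda/\mu=Q/P=r_{p-1}$, and the coupling of $\cR f$ is
\begin{equation}\label{coupling}
\tilde c={\lambda^2\over\mu}\,\partial_XF_p(0,0)=r_{p-1}\,t_p=r_{p-1}\sum_{m=0}^{p-1}c_{p-1-m}\,r_m .
\end{equation}
By part i), and since $\kappa^m=e^{-cm}(1+O(L^2/p))$ for $m\le p$,
$$r_m=\hat r_m\,e^{-cm}\left(1+O(L^2/p)\right),\qquad\hat r_m=\prod_{i=1}^m{\cos\theta_i\over\cos\phi_i}.$$
These products telescope, because $|2\cos\theta_i|=\sin\theta_{i-1}/\sin\theta_i$ and likewise for $\phi_i$. We obtain
$$P=-{2^{p-1}\over\sin\phi_{p-1}}(1+o(1)),\qquad\hat r_m=(-1)^{\min(m,k)}\,{\sin\phi_m\over\sin\theta_m}.$$
The first identity gives the formula for $\lambda$. By the second and (\ref{angles}), $\hat r_m=O(2^{-m})$ for $m<k$, and $\hat r_m=\rho\,(1+O(4^{k-m}))$ for $m\ge k$. Therefore
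\begin{equation}\label{last}
\sum_{m=0}^{p-1}|\hat r_m-\rho|=O(1),\qquad r_{p-1}=\rho e^{-u}\left(1+O(L^2/p)\right).
\end{equation}
Since $\Re u>-1$, we have $|e^{-cs}|\le e$ for $0\le s\le p$. Comparing the sum with an integral, and then using $p|\rho|\ge p^{1/2}$,
$$\sum_{m=0}^{p-1}r_m=\rho\int_0^pe^{-cs}\,ds+O(1+|\rho|L^2)=p\rho\left({1-e^{-u}\over u}+O(p^{-1/2})\right).$$
The function $(1-e^{-u})/u$ is bounded on $\Omega$. Substituting into (\ref{coupling}) and using (\ref{last}), we get
$$\tilde u=p\tilde c=p\rho^2e^{-u}\left(1-e^{-u}+O(|u|p^{-1/2})\right)+O(p^22^{-p}),$$
which implies (\ref{reduced}). \qed

\subsection{Proof of part iii)}\label{nonlinear}

In the maximum norm, $f$ is $5$-Lipschitz on $|x|,|y|\le2.2$. Suppose that $|X|,|Y|\le5^{-p}$. Then $(G_1,F_1)$ is within $2\cdot5^{-p}$ of $(x_1,y_1)$. By induction, $(G_j,F_j)$ is within $2\cdot5^{j-1-p}$ of $(x_j,y_j)$ for $j\le p$. The induction is legitimate because this distance is at most $0.08$ for $j<p$.

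Thus $G_j-x_j$ and $F_j-y_j$, $1\le j\le p$, are holomorphic and bounded by $1$ on the bidisk of radius $5^{-p}$. By part ii), (\ref{sizes}) and $|u|<4L$, both $|\lambda|$ and $|\mu|$ equal $4^{-p}e^{o(p)}$. To form $f^j\circ\Lambda$ on $|x|,|y|<4$, we only need this bidisk shrunk by the factor
$$s=16\cdot5^p\max(|\lambda|^2,|\mu|^2)=(5/16)^pe^{o(p)} .$$
Apply the Cauchy estimates on complex lines through the origin. On the smaller bidisk, $G_j-x_j$ and $F_j-y_j$ are at most $2s$ in modulus, and their nonlinear parts are at most $2s^2$. This proves the claim about $f^j\circ\Lambda$, the case $j=0$ being obvious. It also gives
$$\|\tilde w\|\le{2s^2\over\min(|\lambda|,|\mu|)}=(25/64)^pe^{o(p)}<2^{-p-2}.$$
All compositions involved take values in compact subsets of the relevant domains. Hence $\cR$ is defined and holomorphic near $f$, and $\Xi$ is holomorphic. \qed

\medskip

We say that $f_n=(a_n,b_n,u_n,w_n)$, $n\ge0$, is a {\it real $\Xi$-orbit} if for all $n$ the map $f_n$ is real, $u_n\ge1/p$, and
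$$\Xi(a_{n+1},b_{n+1},u_n,w_n)=(a_n,b_n,u_{n+1},w_{n+1}).$$
In particular, $f_{n+1}=\cR f_n$. The dynamical meaning of such orbits is given by the next lemma, which is proved in Appendix B.

\begin{lem}\label{geometry}
Let $p$ be sufficiently large, and let $(f_n)$ be a real $\Xi$-orbit. Then $f_0$ is infinitely renormalizable of type $(p,k)$. The closure of its critical orbit is a Cantor set on which $f_0$ is conjugate to the $p$-adic odometer, and $\tau_n=u_n+o(1)$ uniformly in $n$.
\end{lem}

\noindent{\it Proof of Theorem \ref{T1}.} Let $\mathcal K$ be the set of sequences $(a_n,b_n)_{n\ge0}$ with entries in $[-9/4,-7/4]$. It is convex, and compact in the product topology. Given a sequence in $\mathcal K$, put $u_0=pc$, $w_0=0$, and define recursively
$$(a_n^*,b_n^*,u_{n+1},w_{n+1})=\Xi(a_{n+1},b_{n+1},u_n,w_n).$$
By (\ref{reduced}), $u_{n+1}$ is as close to $\Phi_A(u_n)$ as we wish, uniformly for $u_n\in J$. So the conditions $u_n\in J$ and $w_n\in{1\over4}W$ are reproduced, and the recursion is well defined.

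By part i) of Proposition \ref{central}, the map $(a_n,b_n)\mapsto(a_n^*,b_n^*)$ sends $\mathcal K$ into itself. It is continuous, since each new entry depends continuously on finitely many old ones. The Schauder--Tikhonov theorem gives a fixed point, that is, a real $\Xi$-orbit starting at a polynomial (\ref{family}). The estimates on $\tau_n$ follow from Lemma \ref{geometry} and (\ref{reduced}). \qed

\section{Bicritical fixed points and limit cycles}

To obtain exact orbits we use the following form of the standard contraction argument for cross maps. It is proved in Appendix A.

Split the coordinates of $f$ as $(z,v)$ with $z\in\fC^d$. Consider a finite directed graph. To each vertex $i$ attach open sets $Z_i$ and $V_i$, which are products of disks with real centers and, in the case of $V_i$, of the ball $W$.

\begin{lem}\label{cross}
Suppose that for each edge $i\to j$ there is a holomorphic map, real for real arguments,
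$$\Xi_{ij}:\ Z_j\times V_i\to\tfrac14Z_i\times\tfrac14V_j,\qquad(\tilde z,v)\mapsto(z,\tilde v),$$
such that $\cR$ is holomorphic near $(z,v)$ and $\cR(z,v)=(\tilde z,\tilde v)$. Say that $(z_n,v_n)$ follows a path $(i_n)$ if $\Xi_{i_ni_{n+1}}(z_{n+1},v_n)=(z_n,v_{n+1})$ for all $n$. Then the following holds.
\begin{itemize}
\item[i)] Each two-sided path is followed by exactly one orbit. This orbit is real, and $(z_0,v_0)$ depends continuously on the path.
\item[ii)] Each one-sided path is followed by exactly one orbit with a given $v_0$ in the interior of ${1\over4}V_{i_0}$. This orbit is holomorphic in $v_0$, and real if $v_0$ is real.
\item[iii)] Two orbits from i) or ii) whose paths agree for $n\ge0$ are within ${\rm const}\cdot3^{-n}$ of each other at time $n\ge0$.
\item[iv)] The orbits in i) form a hyperbolic set with $d$ unstable directions.
\end{itemize}
\end{lem}

We also need superattracting cycles of the reduced map.

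\begin{lem}\label{super}
For every $m\ge1$ there is $A>1$ such that $\log2$ has least period $m$ under $\Phi_A$.
\end{lem}

\noindent{\it Proof.} For $m=1$ take $A=4\log2$. Let $m\ge2$ and $A\ge4$. Put $\zeta_0=\log2$, and let $\zeta_{j+1}$ be the preimage of $\zeta_j$ in $(0,\log2)$. These points depend continuously on $A$. Since $\Phi_A(u)\le Au$, we have $\zeta_j\ge A^{-j}\log2$.

The function $\Phi_A(A/4)-\zeta_{m-2}$ is positive at $A=4$, because $\Phi_4(1)>0.9$. It is negative for large $A$, because $\Phi_A(A/4)\le Ae^{-A/4}$. At a zero of this function, the critical orbit is
$$\log2\mapsto A/4\mapsto\zeta_{m-2}\mapsto\dots\mapsto\zeta_0=\log2,$$
and it first returns to $\log 2$ at time $m$. \qed

\medskip

\noindent{\it Proof of Theorem \ref{T2}.} Fix $A$ as in Lemma \ref{super}, and let $\gamma_i=\Phi_A^i(\log2)$, with indices modulo $m$. Let $M\ge1$ bound $|\Phi_A'|$ and $|\Phi_A''|$ on a complex neighborhood of this cycle. For $1\le i\le m$, let $U_i$ be the disk with center $\gamma_i$ and radius $(8M)^{i-1}t$.

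For small $t>0$, the closures of these disks are disjoint and lie in $\Re u>0$. Moreover, $\Phi_A(U_i)\subset{1\over8}U_{i+1}$. For $i<m$ this follows from the choice of radii. For $i=m$ it holds because $\gamma_m$ is the critical point, so that the image lies within $M(8M)^{2m-2}t^2$ of $\gamma_1$.

Fix such a $t$, and take any type with $p$ sufficiently large and $A_{p,k}$ sufficiently close to $A$. By (\ref{reduced}), $u\in U_i$ implies $\tilde u\in{1\over4}U_{i+1}$. By Proposition \ref{central}, the hypotheses of Lemma \ref{cross} hold for the cyclic graph $i\to i+1$, with
$$z=(a,b),\qquad v=(u,w),\qquad Z_i=D\times D,\qquad V_i=U_i\times W,\qquad\Xi_{i,i+1}=\Xi .$$
Let $f_*$ be the point at time $0$ of the orbit following $i_n=n\bmod m$. By uniqueness, $\cR^mf_*=f_*$. The period is least because the $U_i$ are disjoint.

Parts ii) and iii) of the theorem follow from Lemma \ref{cross}, with $I$ the real slice of the interior of ${1\over4}U_0$. All real orbits obtained in this way are real $\Xi$-orbits, so they have type $(p,k)$ by Lemma \ref{geometry}.

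Finally, $\sigma_n=|\mu(f_n)\,b_{n+1}/b_n|$ by (\ref{scaling}) below. Hence $\sigma_n(f)-\sigma_n(f_*)\to0$, and $\sigma_n(f_*)$ has period $m$. Since $\tau_n(f_*)=u_n+o(1)\in U_n$, this period is least. \qed

\section{A horseshoe with stationary combinatorics}

\noindent{\it Proof of Theorem \ref{T3}.} Now $k=0$ and $A_{p,0}=p$. The coupling will be a third unstable coordinate. Set
$$U_0=\left\{\left|u-{L\over p}\right|<{L\over2p}\right\},\qquad U_i=\left\{|u-iL|<{L\over10}\right\}\quad(i=1,2).$$
These are disjoint disks in $\Omega$. Fix $(\tilde a,\tilde b,w)\in D\times D\times W$, and write $\tilde u=\Psi(u)$ for the corresponding component of $\Xi$. We claim that for each edge $i\to j$ of (\ref{graph}) and each $\tilde u\in U_j$, the equation $\Psi(u)=\tilde u$ has a solution $u\in{1\over4}U_i$ that is holomorphic in $(\tilde a,\tilde b,\tilde u,w)$ and real for real arguments.

Suppose first that $i\in\{1,2\}$. On $U_i$ we have $\Re u\ge0.9L$ and $|u|\le2.1L$. So (\ref{reduced}) gives $\Psi(u)=p\,e^{-u+\varepsilon(u)}$, where $\varepsilon=o(1)$ is holomorphic in all variables. It suffices to solve
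$$u=\log(p/\tilde u)+\varepsilon(u),$$
with the principal logarithm. We have $\log(p/\tilde u)=L+O(\log L)$ for $\tilde u\in U_1\cup U_2$, and $\log(p/\tilde u)=2L+O(\log L)$ for $\tilde u\in U_0$. For each edge leaving $i$, the equation therefore reads $u-iL=O(\log L)$. By Rouch\'e's theorem it has exactly one root in $|u-iL|<L/40$.

Suppose next that $i=0$, so that $j=1$. On $U_0$, (\ref{reduced}) gives $\Psi(u)=pu+o(L)$. On the boundary of ${1\over4}U_0$ we have $|pu-L|=L/8$, whereas $|\tilde u-L|<L/10$. Again Rouch\'e's theorem gives exactly one root inside.

In both cases the root is simple and unique. Hence it is holomorphic in the parameters and real when they are real. This proves the claim.

Substituting the root into $\Xi$, we obtain maps $\Xi_{ij}$ as in Lemma \ref{cross}, with
$$z=(a,b,u),\qquad v=w,\qquad Z_i=D\times D\times U_i,\qquad V_i=W .$$
The map from two-sided admissible sequences to the points $(z_0,v_0)$ is continuous, and by uniqueness it intertwines the shift with $\cR$. It is injective because the $U_i$ are disjoint. As the sequence space is compact, it is a homeomorphism onto its image. Together with Lemma \ref{cross} iv) and Lemma \ref{geometry}, this proves part i).

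For part ii), apply Lemma \ref{cross} ii) with $w_0=0$. We get a real $\Xi$-orbit starting at a polynomial (\ref{family}), with $|u_n-i_nL|\le L/40$ for all $n$. The estimate on $\tau_n$ follows from Lemma \ref{geometry}.

It remains to see that $a_0$ does not depend on the sequence. By the construction of $\Xi$, the pair $(a,\tilde g)$ is a function of $(\tilde a,g)$ alone, and this function maps the balls into their quarters. The contraction argument of Appendix A, applied to these components only, shows that $(a_n,g_n)_{n\ge0}$ is determined by $g_0=0$. \qed

\medskip

\noindent{\it Proof of Corollary \ref{nonrigid}.} By Proposition \ref{central} ii), $|\lambda/\mu|\le2$ at every step, and $|\lambda/\mu|\le p^{-1/2}$ whenever $i_n\ne0$. The symbol $0$ never occurs twice in a row, so $x_{p^n}/y_{p^n}\to0$ by (\ref{scaling}). Thus, for both maps, the points $(x_{p^n},y_{p^n})$ approach the origin tangentially to the $y$-axis.

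If a $C^1$ diffeomorphism carried one sequence of points to the other, the quotient of their norms would have a nonzero limit. The difference of the two sequences $\tau_n$ would then tend to zero. But this difference exceeds $0.9L$ in modulus whenever the symbols differ. \qed

\section{Appendix A: Contraction of cross maps}

Here we prove Lemma \ref{cross}. Translate and rescale the factors of $Z_i$ and $V_i$ so that these sets become unit balls of maximum norms. Each $\Xi_{ij}$ is then bounded by $1/4$ on a unit ball. By the Cauchy estimate, its derivative has norm at most ${1/4\over3/4}={1\over3}$ on the closed ball of radius $1/4$.

Fix a path, and in the one-sided case fix $v_0$ as well. The substitution
$$(z_n,v_{n+1})\ \longleftarrow\ \Xi_{i_ni_{n+1}}(z_{n+1},v_n)\qquad\hbox{for all }n$$
is a $1/3$-contraction, in the supremum norm, of the space of sequences with entries in the quarter balls. This gives existence, uniqueness, reality and holomorphic dependence in i) and ii).

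For two orbits, let $\delta z_n,\delta v_n$ be their differences, and put $M_n=\max(|\delta z_n|,|\delta v_{n+1}|)$. If both paths use the same edge at time $n$, then
\begin{equation}\label{three}
M_n\le\tfrac13\max(M_{n+1},M_{n-1}).
\end{equation}
In the one-sided case we interpret $M_{-1}$ as $|\delta v_0|$. If the paths agree for $|n|\le N$, iteration of (\ref{three}) gives $M_0,M_{-1}=O(3^{-N})$, which is the continuity in i). If they agree for $n\ge0$, then (\ref{three}) and boundedness give $\sup_{j\ge n}M_j\le{1\over3}M_{n-1}$. Hence $M_n\le3^{-n-1}|\delta v_0|$, which proves iii).

For iv), differentiate the identity $\cR(z(\tilde z,v),v)=(\tilde z,\tilde v)$. It shows that the $d\times d$ matrix $\partial z/\partial\tilde z$ is injective, and so invertible. Therefore a sequence of tangent vectors along an orbit is an orbit of $D\cR$ if and only if
$$(\delta z_n,\delta v_{n+1})=D\Xi_{i_ni_{n+1}}(\delta z_{n+1},\delta v_n).$$
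The preceding argument applies to this linear system. For each $\delta v_0$ there is a unique bounded forward solution, and for each $\delta z_0$ there is a unique bounded backward solution. Both decay at least as fast as $3^{-|n|}$. Their initial vectors form graphs of operators of norm at most $1/3$, over the $v$-space and the $z$-space respectively, so these two subspaces are complementary. They are invariant by uniqueness, and the second has dimension $d$. \qed

\section{Appendix B: Periodic rectangles}

Here we prove Lemma \ref{geometry}. Let $f=(a,b,u,w)$ be any member of a real $\Xi$-orbit. We first show that $f(B(f))\subset B(f)$.

Since $c\ge p^{-2}$, both components of $f$ are nondecreasing functions of $x^2$ and $y^2$ on $B(f)$. So $f(B(f))\subset[a,x_2]\times[b,y_2]$, and it suffices to prove that $x_2<-a$ and $y_2<-b$.

Put $(\xi_1,\eta_1)=(-a,-b)$, and $(\xi_j,\eta_j)=(x_j,y_j)$ for $2\le j\le p$. This is again an orbit of $f$. By the mean value theorem,
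$$\xi_{j+1}-\xi_{j+2}=(1+O(2^{-p}))(\xi_j+\xi_{j+1})(\xi_j-\xi_{j+1}),\qquad1\le j\le p-2 .$$
Since $\xi_{p-1}>\xi_p$, the whole sequence $\xi_j$ is strictly decreasing. In particular, $x_2<-a$.

Let $N=p-k-1$ and $s_j=(\eta_j-\eta_{j+1})/(\xi_j-\xi_{j+1})$. For $1\le j<N$, the mean value theorem gives
$$s_{j+1}=\alpha_js_j+c+O(2^{-p}),\qquad\alpha_j={\eta_j+\eta_{j+1}\over\xi_j+\xi_{j+1}}\,(1+O(2^{-p}))>0 .$$
By (\ref{angles}), $|\hat y_j|\le|\hat x_j|$ for $j\le N$. Proposition \ref{central} i) then gives $\alpha_j\le\kappa(1+\varepsilon_j)$, where $\varepsilon_j\ge0$, $\sum\varepsilon_j=O(E)$ and $E=kc+p^{-10}$. Suppose that $s_1\le0$. Since $c=\kappa(1-\kappa)$, we would get
\begin{equation}\label{slope}
s_N\le(1+O(E))\,c\sum_{i=0}^{p-1}\kappa^i+O(p2^{-p})=\kappa-\kappa^{p+1}+O(E).
\end{equation}

If $k=0$, then $E=p^{-10}$ and $s_N=\kappa+O(p^{-10})$, while $\kappa^{p+1}=e^{-u}(1+o(1))\ge p^{-5}$. This contradicts (\ref{slope}). If $k\ge1$, then (\ref{away}) gives $\eta_N-\eta_{N+1}>1.5$ and $0<\xi_N-\xi_{N+1}<0.6$. So $s_N>2$, which also contradicts (\ref{slope}). Hence $s_1>0$, that is, $y_2<-b$.

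Now let $\Lambda_n$ be the rescaling associated with $f_n$, and put $\psi_{n,j}=f_n^j\circ\Lambda_n$ for $0\le j<p$. By Proposition \ref{central} iii) and the invariance just proved, $\psi_{n,j}$ maps $B(f_{n+1})$ into $B(f_n)$, and its image lies within $o(1)$ of the $j$-th point of the critical orbit of $f_n$. This gives the signs in Definition \ref{type}. It also shows that the image for $j=0$ is disjoint from the images for $j\ne0$. By the Cauchy estimates, each $\psi_{n,j}$ is a $1/2$-contraction on $B(f_{n+1})$.

Let $B_n=\Lambda_0\cdots\Lambda_{n-1}B(f_n)$. These rectangles are nested, they contain the origin, and $f_0^{p^n}(B_n)\subset B_n$. If $j=\sum_{i<n}j_ip^i$ with $0\le j_i<p$, then
$$f_0^j(B_n)=\psi_{0,j_0}\circ\dots\circ\psi_{n-1,j_{n-1}}(B(f_n)).$$
So these sets have diameter $O(2^{-n})$. By considering the first nonzero digit of $j$, we see that $f_0^j(B_n)\cap B_n=\emptyset$ for $0<j<p^n$. If $f_0^i(B_n)$ met $f_0^j(B_n)$ for some $0\le i<j<p^n$, applying $f_0^{p^n-j}$ would contradict this.

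The $p^n$ sets are therefore pairwise disjoint, and $f_0$ maps each into the next, cyclically. The case $n=1$, applied to every member of the orbit, completes the verification of Definition \ref{type}. The intersection over $n$ of the unions of these sets is a Cantor set. It is the closure of the critical orbit, and the digits $(j_i)$ conjugate $f_0$ on it to the $p$-adic odometer.

Finally,
\begin{equation}\label{scaling}
f_0^{p^n}(0,0)=\Lambda_0\cdots\Lambda_{n-1}(a_n,b_n),\qquad\hbox{so}\qquad\sigma_n=\left|\mu(f_n)\,{b_{n+1}\over b_n}\right| .
\end{equation}
By Proposition \ref{central} i) and ii), $\sigma_n=2\pi4^{-p}|\rho|^{-1}e^{u_n}(1+o(1))$, which means that $\tau_n=u_n+o(1)$. \qed

\end{document}
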